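\documentclass{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\infs}{\inf\nolimits_s}
\newcommand{\sups}{\sup\nolimits_s}

\title{How soon cyclic sliding reveals a reduction curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-Meneses and Wiest proved that a non-periodic, reducible braid on $n$ strands has a round or almost round essential reduction curve once its first $O(n^6)$ powers lie in sliding circuits. We show that $n$ powers suffice, that this is optimal up to a constant factor, and that no power is needed if the summit length is at least two. Moreover, the curve appears after a number of cyclic slidings which is linear in the length of the braid and polynomial in $n$. We deduce an unconditional polynomial time Garside-theoretic algorithm for the Nielsen--Thurston type. The conjecture on which the earlier algorithm relied is false as stated.
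\end{abstract}

\section{Introduction}

Periodic braids are easy to recognise, so the Nielsen--Thurston classification of a braid comes down to finding its reduction curves. The Garside-theoretic strategy is to simplify the braid algebraically within its conjugacy class, and to show that its reduction curves become simple as well. Benardete, Guti\'errez and Nitecki~\cite{BGN} proved that \emph{some} element of the super summit set of a reducible braid has a round reduction curve. Lee and Lee~\cite{LL} proved this for \emph{every} element of the ultra summit set $USS(x)$, provided that the exterior braid has larger summit infimum than $x$. Calvez and Wiest~\cite{CW} treated four strands.

The strongest general result we know is due to Gonz\'alez-Meneses and Wiest~\cite{GW}. Let $\mathfrak s$ denote cyclic sliding, and $SC(x)$ the set of conjugates of $x$ which are periodic under $\mathfrak s$. Let $SC^{[m]}(x)$ be the set of those $y$ with $y^j\in SC(x^j)$ for $j=1,\dots,m$. Theorem~3.4 of~\cite{GW} says that if $x\in B_n$ is reducible and non-periodic, then every element of $SC^{[m]}(x)$ has a round or almost round essential reduction curve, for some $m\leqslant\|\Delta\|^3-\|\Delta\|^2$, where $\|\Delta\|=n(n-1)/2$. This leaves two questions. How many powers are really needed? And how many slidings are needed before the curve appears?

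We answer both. Write $\ell(x)$ for the canonical length of $x$, and $\ell_s(x)$ for its minimum over the conjugacy class.

\medskip\noindent{\bf Theorem~\ref{T:main}.} {\it There is a polynomial $P$ with the following property. Let $x\in B_n$ be reducible and non-periodic, with $\ell_s(x^2)\geqslant2$. Then $\mathfrak s^k(x)$ has a round or almost round essential reduction curve for all $k\geqslant P(n)\,\ell(x)$. In particular, every element of $SC(x)$ has one. If $\ell_s(x)\geqslant 2$, then the hypothesis on $x^2$ holds, and every element of $USS(x)$ has such a curve too.}

\medskip\noindent{\bf Corollary~\ref{C:powers}.} {\it If $x\in B_n$ is reducible and non-periodic, then Theorem~\ref{T:main} applies to $x^j$ for some $j\leqslant n$. Hence every element of $SC^{[n]}(x)$ has a round or almost round essential reduction curve.}

\medskip
One would like $m=1$ to work for all braids. It does not, even if ``almost round'' is weakened to any fixed bound on the complexity of the curve.

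\medskip\noindent{\bf Theorem~\ref{T:sharp}.} {\it For every $r$ there is an $\epsilon>0$ such that, for infinitely many $n$, some reducible, non-periodic $y\in B_n$ lies in $SC^{[m]}(y)$ for all $m\leqslant\epsilon n$, although all its essential reduction curves have complexity greater than $r$.}

\medskip
The algorithm of~\cite{GW} runs in polynomial time if iterated sliding reaches its first repetition in polynomially many steps \cite[Conjecture~3.5]{GW}. We show that this can take exponentially many steps (Proposition~\ref{P:period}). But there is no need to wait for a repetition, and the following algorithm is correct and polynomial in $n$ and $\ell(x)$ without any conjecture (Theorem~\ref{T:algorithm}). Here $P'$ is a suitable polynomial.

\medskip\noindent{\bf Algorithm 1.} Input: $x\in B_n$ in normal form, $n\geqslant3$.
\begin{enumerate}
\item If $x^{n-1}$ or $x^n$ is a power of $\Delta$, return `periodic'.
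\item For $1\leqslant j\leqslant n$ and $\inf(x^j)\leqslant c\leqslant\sup(x^j)$, compute $h=\bigwedge_{i=0}^{k}x^{ij}\Delta^{-ic}$ with $k=P'(n)\ell(x)$. Return `reducible' if $h^{-1}x^jh$ preserves a round curve, or if $c$ is even and the arc test of Section~\ref{S:algorithm} succeeds.
\item Return `pseudo-Anosov'.
\end{enumerate}

Polynomial time classification is already known by other means. For fixed $n$, see Calvez~\cite{Ca}, whose Garside-theoretic algorithm depends on a non-explicit constant, and~\cite{BW,MSTY}; see also the preprint~\cite{KL}. Baroni's algorithm~\cite{Ba} uses the curve graph and is polynomial in $n$ as well. Our contribution here is that greatest common divisors of powers of the braid already suffice. We have not tried to make the degrees of $P$ and $P'$ small. We do not determine the best constant in Corollary~\ref{C:powers}, nor whether polynomially many slidings suffice to \emph{enter} a sliding circuit.

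The paper is organised as follows. Section~\ref{S:frames} expresses cycling and roundness in lattice terms. Section~\ref{S:short} shows that certain curves cannot remain simple through many cyclings. Section~\ref{S:tangled} shows that a reduction curve which stays tangled produces just such a curve. These facts are combined in Section~\ref{S:main}. Section~\ref{S:powers} deals with powers and examples, and Section~\ref{S:algorithm} with the algorithm.

\section{Cycling and round curves}\label{S:frames}

\subsection{Definitions and notations}

We keep the conventions of~\cite{GW}. Braids act on the right on isotopy classes of curves in the punctured disc $D_n$. In a positive crossing the left puncture passes over the right one. Curves are non-degenerate. The essential reduction curves of $x$ form its canonical reduction system $CRS(x)$, which is also that of every non-zero power of $x$~\cite{BLM}. The \emph{complexity} of a family of disjoint curves is the least $k$ such that some positive braid $s\pre\Delta^k$ makes it round. Thus ``round or almost round'' means complexity at most~$1$.

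The prefix order $\pre$ makes $B_n$ a lattice. For simple braids, $s\pre s'$ if and only if every pair of strands crossing in $s$ crosses in $s'$. We write $\infs$ and $\sups$ for the summit infimum and supremum, so that $\ell_s=\sups-\infs$.

We regard $g\in B_n$ as a \emph{frame}, in which a braid $x$ appears as $x^g=g^{-1}xg$ and a curve $\cC$ as $\cC^g$. Strands are named by their positions in the frame $1$. If $h\pre g$, crossings \emph{between} $h$ and $g$ are those of the positive braid $h^{-1}g$. We put $Tg=g\Delta$.

\subsection{Cycling at an arbitrary level}

Given $x\in B_n$ and $c\in\mathbb Z$, let $u=u_{x,c}$ be the lattice automorphism $g\mapsto xg\Delta^{-c}$, and put
\[
\Psi g=\Psi_u g=g\wedge ug,\qquad\text{so that}\qquad \Psi^tg=g\wedge ug\wedge\dots\wedge u^tg .
\]
Up to powers of $\Delta$, this is Zheng's cycling of order $c$~\cite{Zh}. We say that $g$ has \emph{displacement at most $\lambda$} if $T^{-\lambda}g\pre ug\pre T^\lambda g$; we always take $\lambda\geqslant1$. This property is preserved by meets, and by monotone maps commuting with $T$ and $u$. A statement holds \emph{for large $t$} if it holds whenever $t\geqslant P(n)\lambda$, for a polynomial $P$ independent of all the data.

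We say that $u$ \emph{sinks} if no frame satisfies $g\pre ug$. Thus $u$ sinks if and only if $\infs(x)<c$, and $u^{-1}$ sinks if and only if $c<\sups(x)$. Part (b) below is a form of the cycling bound of~\cite{BKL}.

\begin{lemma}\label{L:sink}
\begin{enumerate}
\item[(a)] If $u$ sinks and $g\pre T^N\Psi^tg$, then $t\leqslant N\|\Delta\|$.
\item[(b)] If $u$ does not sink, then $\Psi^tg$ is independent of $t\geqslant\|\Delta\|$.
\item[(c)] For $r\geqslant1$, $u$ sinks if and only if $u^r$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each application of $\Psi$ strictly lowers the frame.

(b) Choose $z\pre uz$. Shifting by $T$, we may assume $z\pre g$. Then $z\pre\Psi^tg$ for all $t$, so $\Psi^tg$ stabilises at some $g_\infty$. The frames $\Psi^tg\wedge Tg_\infty=\Psi^t(g\wedge Tg_\infty)$ lie between $g_\infty$ and $Tg_\infty$, and decrease strictly until they reach $g_\infty$. Hence for $t\geqslant\|\Delta\|$ we have $g_\infty^{-1}\Psi^tg\wedge\Delta=1$, that is, $\Psi^tg=g_\infty$.

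(c) If $z\pre uz$ then $z\pre u^rz$. If $z\pre u^rz$ then $\Psi^{r-1}z\pre u\Psi^{r-1}z$.
\end{proof}

\begin{lemma}\label{L:two}
Let $\mathcal N$ be a set of frames closed under $\wedge$. Suppose that for $v=u^{\pm1}$ and every $j$ there is an $f\in\mathcal N$ with $\Psi_v^Lu^jg\pre f\pre u^jg$. Then $\Psi_u^kg\in\mathcal N$ for all $k\geqslant2L$.
\end{lemma}

\begin{proof}
For $0\leqslant j\leqslant k$, we have $j+L\leqslant k$ or $j-L\geqslant0$. So there is an $f_j\in\mathcal N$ with $\Psi_u^kg\pre f_j\pre u^jg$. Then $\Psi_u^kg=\bigwedge_jf_j$.
\end{proof}

\subsection{Standardizers}

For a family $\cF$ of disjoint curves, let $S(\cF)$ be the set of frames in which $\cF$ is round. This is a $T$-invariant sublattice~\cite[Section~4]{LL}. So every frame $g$ has a greatest element $\pi g=\pi_\cF g$ of $S(\cF)$ below it. The map $\pi$ preserves meets and commutes with $T$. If $x$ preserves $\cF$, it also commutes with $u$ and $\Psi$.

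The complexity $\kappa(g)=\kappa_\cF(g)$ of $\cF^g$ is the least $k$ with $g\pre T^k\pi g$. It follows that the set of frames with $\kappa\leqslant k$ is closed under meets, and that $|\kappa(g)-\kappa(h)|\leqslant k$ whenever $h\pre g\pre T^kh$.

The \emph{truncation} of $g$ at $k$ is $g\wedge T^k\pi g$. It has the same image under $\pi$ as $g$, and complexity $\min(k,\kappa(g))$. If $x$ preserves $\cF$, truncation commutes with $\Psi$ and does not increase the displacement. Therefore:
\begin{equation}\label{E:trunc}
\text{to prove $\kappa(\Psi^tg)<k$, we may assume that $\kappa(g)\leqslant k$.}
\end{equation}

Replacing $x$ by $x^z$ and each frame $g$ by $z^{-1}g$, we may suppose that a given family $\cF$ is round. The components of $D_n\setminus\cF$ are called \emph{regions}, and the outermost one is the \emph{exterior}. The \emph{blocks} of a region $Y$ are its punctures and the discs bounded by its inner boundary curves. For $g\in S(\cF)$, keeping one strand from each block of $Y$ gives a braid $g_Y$. The map $g\mapsto(g_Y)_Y$ is a lattice isomorphism from $S(\cF)$ to a product of braid groups, and commutes with $T$; see \cite[Section~3]{LL} and~\cite{GM}. For a single curve, the two coordinates are called the exterior and the \emph{interior} of $g$.

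Call $\cF$ \emph{complete} for $x$ if $x$ preserves it and $(x^r)_Y$ is periodic or pseudo-Anosov whenever $r\geqslant 1$ and $x^r$ preserves $Y$. For example, $CRS(x)$ is complete. We say that $Y$ \emph{sinks} if $u^r$ sinks on the $Y$-coordinate. By Lemma~\ref{L:sink}(c), this does not depend on $r$. Moreover,
\begin{equation}\label{E:regions}
\text{$u$ sinks if and only if some region sinks.}
\end{equation}
Indeed, let $x^r$ preserve all regions. If $g\pre u^rg$, then the same holds for $\pi g$ and each of its coordinates. Conversely, coordinates with this property assemble into a frame with this property.

\section{Short curves do not survive cycling}\label{S:short}

\subsection{Winding numbers}

Draw two vertical rays from each puncture, one up and one down. A curve in minimal position with these rays determines a reduced cyclic word of crossings. A \emph{fold} is a pair of consecutive crossings with the two rays of one puncture. It counts $+1$ or $-1$ according as the curve turns clockwise or anticlockwise there. Let $\omega(\gamma)$ be the largest absolute value of the total count of a subword of the cyclic word of $\gamma$.

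We use Wiest's theorem~\cite{Wi}. Put the image of the segment $[1,n]$ under a braid $w$ in reduced position, and label its pieces between vertical tangencies by the accumulated number of clockwise half turns. Then the largest and smallest labels differ by $\ell(w)$. Below, $C$ denotes an absolute constant.

\begin{lemma}\label{L:winding}
\begin{enumerate}
\item[(a)] Filling in punctures does not increase $\omega$.
\item[(b)] A curve of complexity at most $k$ has $\omega\leqslant k+C$.
\item[(c)] If the images under $w\in B_d$ of the round curves around $\{i,i+1\}$ all have $\omega\leqslant V$, then $\ell(w)\leqslant d(V+C)$.
\item[(d)] Let $\gamma,\gamma'$ be geodesics for a hyperbolic metric, both with $\omega\leqslant V$. If a curve $\delta$ is homotopic to a concatenation of $N$ subarcs of $\gamma$ and $\gamma'$, then $\omega(\delta)\leqslant(N+1)(V+1)$.
\end{enumerate}
\end{lemma}

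\begin{proof}
The count of a subword is the rotation of the tangent, in half turns, between its first and last crossings. Removing an innermost bigon between a simple curve and a ray does not change the rotation between the other crossings, because the bigon is an embedded disc. This gives (a).

In (b), the curve bounds a neighbourhood of a subarc of the diagram of a braid of canonical length at most $k$. In (c), the labels vary by at most $V+O(1)$ on each of the $d-1$ arcs of the diagram, and by $O(1)$ at each puncture. Both statements thus follow from Wiest's theorem.

For (d), take the rays to be geodesics too. After cyclic reduction, the word of $\delta$ is a product of at most $N$ subwords of the words of $\gamma$, $\gamma'$ and their inverses. Each junction contributes at most one fold.
\end{proof}

\subsection{A bound on the life of a short curve}

\begin{proposition}\label{P:short}
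Let $\cF$ be complete for $x$, and suppose that its exterior $Y$ sinks. Let $g$ have displacement at most $\lambda$, and let $h=\Psi^tg$ with $t$ large. Suppose that two strands from different blocks of $Y$ cross at most once between $h$ and $g$. Then $Y$ has at least three blocks, and no curve surrounding punctures from different blocks has complexity at most $2$ in both $g$ and $h$.
\end{proposition}

\begin{proof}
Assume $\cF$ is round. Let $d$ be the number of blocks of $Y$, and let $\bar x=x_Y\in B_d$.

Suppose first that $\bar x$ is periodic. Then $\bar x^r=\Delta^{2e}$ for some $r\leqslant d$, and $2e<rc$ because $Y$ sinks. Choose a multiple $N\leqslant n^3$ of $r$ such that $x^N$ fixes the two given strands. Replacing $g$ by $u^Ng$ changes their algebraic crossing number by $(2e-rc)N/r\leqslant-1$. For $t\geqslant2N$ we have $h\pre u^{2N}g$, so they cross at least twice between $h$ and $g$. This is excluded. Hence $\bar x$ is pseudo-Anosov and $d\geqslant3$. Suppose that a curve $\gamma$ as in the statement exists.

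\emph{Step 1: curves in $Y$ which are short in both frames.} Realise all curves as hyperbolic geodesics. The curve $\gamma$ cannot be isotoped off $Y$. Let $\beta$ be a component of $\gamma\cap Y$. View $Y$ as a sphere with $d+1$ holes, namely the blocks and the outside of $D_n$.

By Gadre and Tsai~\cite{GT}, a pseudo-Anosov map of $Y$ has stable translation length at least $1/(Cd^2)$ on the curve graph. (For $d=3$ we use the Farey graph, where a positive lower bound is classical.) Replacing arcs by curves disjoint from them at most doubles distances~\cite[Lemma~2.2]{MM}. So for some $K=O(n^2)$, no essential arc or curve of $Y$ is disjoint from both $\beta$ and $\beta'=\beta^{x^K}$. The curve $\gamma'=\gamma^{x^K}$ has complexity at most $2+2K\lambda$ in $g$ and in $h$, since both frames have displacement at most $\lambda$.

Remove from $\beta\cup\beta'$ the end segments running into $\partial Y$. What remains is a connected graph. Each of its faces contains at most one hole, since otherwise an arc between two different holes would avoid $\beta\cup\beta'$. A face with no hole has an edge on $\beta'$, and deleting that edge merges it with another face. Repeating this, we reach a connected graph $\Gamma$ with exactly one hole in each face. After erasing bivalent vertices, $\Gamma$ has $O(d)$ edges, each a subarc of $\gamma$ or $\gamma'$.

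Contract a maximal tree of $\Gamma$, and join the remaining vertex to each block by an arc in its face. Number these $d$ arcs in cyclic order. For $1\leqslant i<d$, let $\delta_i$ be the curve surrounding the arcs $i$ and $i+1$ together with their blocks. It is homotopic to a product of two face boundaries, and so to a loop of $O(d^2)$ edges of $\Gamma$. By Lemma~\ref{L:winding}(b,d), all $\omega(\delta_i^g)$ and $\omega(\delta_i^h)$ are bounded by $\lambda$ times a polynomial in $n$. Viewed in $D_d$, the $\delta_i$ are taken by some $\zeta\in B_d$ to the round curves around $\{i,i+1\}$.

\emph{Step 2: forgetting strands.} Let $I$ consist of one strand from each block, and let $g_I\in B_d$ be the subbraid of $g$ on $I$. By Lemma~\ref{L:winding}(a,c), both $\ell(\zeta^{-1}g_I)$ and $\ell(\zeta^{-1}h_I)$ are at most $\lambda$ times a polynomial in $n$. Hence $\ell(h_I^{-1}g_I)\leqslant N$ for a bound $N$ of the same kind, independent of $I$.

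In a positive braid, every pair of strands crosses at least $\inf$ and at most $\sup$ times. So $\sup(h_I^{-1}g_I)\leqslant N+1$ if $I$ contains the two given strands. Changing one element of $I$ leaves at least two strands in common, and therefore raises this bound by at most $N$. Thus $g_I\pre T^{N'}h_I$ for all $I$, where $N'=(d+1)N+1$.

Put $\Phi(g)=\bigwedge_Ig_I$. This map is monotone and commutes with $T$. Also $\Phi(xg)=\bar x\,\Phi(g)$, because $x$ permutes the sets $I$ and $x_I=\bar x$ for each of them. Writing $\bar\Psi$ for the operator defined by $\bar x$ and $c$, we get
\[
\Phi(g)\pre T^{N'}\Phi(h)\pre T^{N'}\bar\Psi^t\,\Phi(g).
\]
By Lemma~\ref{L:sink}(a), $t\leqslant N'\|\Delta\|$. This fails for large $t$.
\end{proof}

\section{Curves which stay tangled}\label{S:tangled}

In this section we fix one curve $\cC$ and write $S,\pi,\kappa$ for $S(\cC),\pi_\cC,\kappa_\cC$. In a frame $z\in S$ the strands fall into three groups: \emph{left}, \emph{inner} and \emph{right}. Left and right strands are \emph{outer}.

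A simple braid $s$ is \emph{reduced} at $z$ if $\pi(zs)=z$. In that case two strands of the same group do not cross in $s$, and no outer strand crosses all the inner ones. Otherwise $s$ would have a non-trivial prefix keeping $\cC$ round: either a crossing of adjacent strands of one group, or the passage of a neighbouring strand across all the inner ones.

\subsection{Curves which do not become round}

The next argument adapts an idea from the proof of \cite[Proposition~6.2]{GW}.

\begin{lemma}\label{L:split}
Let $z_0\pre\dots\pre z_L$ lie in $S$. Let $z_0\pre h\pre Tz_0$, and suppose that $\pi(h\vee z_L)=z_L$ but $h\not\pre z_L$. Then there are indices with $t'-t\geqslant L/n-1$, and frames $y\pre y'$ in $S$ with $z_t\pre y\pre Tz_t$ and $z_{t'}\pre y'\pre Tz_{t'}$, such that the interior braid of $y^{-1}y'$ omits an Artin generator.
\end{lemma}

\begin{proof}
Refine the chain within $S$ so that $z_{t+1}\pre Tz_t$ for all $t$. Put $y_t=z_L\wedge Tz_t\in S$ and $h_t=h\vee y_t$. Then $y_t\pre h_t\pre Tz_t\pre Ty_t$, so $h_t=y_ts_t$ with $s_t$ simple, and $h_t\wedge z_L=y_t$. As $\pi h_t\pre z_L$, the braid $s_t$ is reduced at $y_t$. It is non-trivial because $h\not\pre z_L$.

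By symmetry we may assume that a left strand crosses an inner strand in $s_0$. Let $v_t$ be the last left strand in the frame $y_t$, and let $X_t$ be the set of inner strands it crosses in $s_t$. This is a proper initial segment of the inner strands, and $X_0\neq\emptyset$.

Suppose $X_t\neq\emptyset$. The braid $w=y_t^{-1}y_{t+1}$ is simple, since $y_{t+1}\pre Tz_L\wedge T^2z_t=Ty_t$. Moreover $w\wedge s_t=1$. The strand $v_t$ crosses its inner neighbour in $s_t$, so it does not do so in $w$. As $w$ keeps $\cC$ round, $v_t$ crosses no inner strand in $w$. But $s_t\pre ws_{t+1}$, so $v_t$ crosses all of $X_t$ in $s_{t+1}$. Left strands keep their order in $s_{t+1}$, so $v_{t+1}$ crosses all of $X_t$ too. Hence $X_t\subset X_{t+1}$.

If $X_t=X_{t+1}$, this set occupies the first inner positions at both ends of the simple braid $w$. It therefore crosses no other inner strand in $w$. Since $X_t$ takes fewer than $n$ values, it is constant between two of the original indices with $t'-t\geqslant L/n-1$. Take $y=y_t$ and $y'=y_{t'}$.
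\end{proof}

\subsection{Curves which do not become almost round}

Fix an interior frame $\zeta$. Let $\cQ$ be the set of frames $q$ such that $\kappa(q)\leqslant2$ and $\pi q$ has interior $\zeta$. The following lemma is a quantitative, non-periodic version of the study of blocked punctures in \cite[Section~2.2]{GW}.

\begin{lemma}\label{L:pocket}
Let $q_0\in\cQ$ with $\kappa(q_0)=2$. To every $q\in\cQ$ with $q_0\pre q$ one can attach an integer $\nu(q)\in[1,7n]$ and a curve $\gamma(q)$ with the following properties.
\begin{enumerate}
\item[(a)] The curve $\gamma(q)$ surrounds some outer puncture and exactly one inner puncture. It has complexity at most $2$ in the frame $q$.
\item[(b)] If $q\pre q'$, then $\nu(q)\leqslant\nu(q')$. In case of equality, $\gamma(q)=\gamma(q')$, and some inner strand and some outer strand cross at most once between $q$ and $q'$.
\item[(c)] If $w$ preserves $\cC$ with trivial interior braid and $q_0\pre wq$, then $\nu(wq)=\nu(q)$ and $\gamma(wq)^w=\gamma(q)$.
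\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: configurations.} Let $a,b$ be inner strands which are adjacent in $\zeta$, with $a$ on the left. They will be chosen in Step~3. Let $\alpha$ be the arc joining them which is a straight segment in the frames of $S$ with interior $\zeta$.

A \emph{configuration} is a pair of frames $p\pre q\pre Tp$ such that $\pi p$ and $\pi q$ have interior $\zeta$ and $\alpha^p$ is \emph{almost horizontal}, that is, runs from $a$ to $b$ always moving to the right. Each $q\in\cQ$ gives a configuration with $p=q\wedge T\pi q$, since $(\pi q)^{-1}p$ is simple and reduced.

The words \emph{left} and \emph{right} will now refer to the frame $p$. We call a strand \emph{higher} than another if it is further right in the frame $q$. The strands between $a$ and $b$ form two sets: $\sA$, those above $\alpha^p$, and $\sB$, those below it.

\emph{Step 2: moves.} Let $q\pre q'$ in $\cQ$, so that $p\pre p'$. We can pass from $(p,q)$ to $(p',q')$ by raising one of the two frames by one letter at a time, keeping $p\pre q\pre Tp$. Indeed, we can raise $p$ unless $p=p'\wedge q$, and raise $q$ unless $q=q'\wedge Tp$. These two equalities give $p=p'\wedge Tp$, hence $p=p'$ and $q=q'$.

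The largest and smallest winding labels of an arc never decrease under a positive braid \cite[Lemma~2.5]{GW}. So $\alpha$ stays almost horizontal, and all the intermediate pairs are configurations. There are two kinds of move.
\begin{itemize}
\item[(H)] A strand passes over its right neighbour, which must be lower. Heights do not change.
\item[(V)] Two strands of adjacent heights exchange heights, the left one going up.
\end{itemize}
In a move (H), a strand entering the interval from $a$ to $b$ joins $\sA$ if it passes over $a$, and joins $\sB$ if it passes under $b$. Strands remaining in the interval keep their side. As $\alpha$ stays almost horizontal, we have the rule (compare \cite[Lemma~2.10]{GW}):
\begin{equation}\label{E:rule}
\text{no strand of $\sB\cup\{a\}$ passes over a strand of $\sA\cup\{b\}$.}
\end{equation}
Call a pair $v\in\sB\cup\{a\}$, $v'\in\sA\cup\{b\}$ \emph{locked} if $v$ is to the left of $v'$ and higher than it. A locked pair stays locked until one of its strands leaves the interval. In particular, once $a$ is higher than $b$, it remains so.

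\emph{Step 3: choice of $a$ and $b$.} Write $q_0=(\pi q_0)s_1s_2$ in left normal form, so that $p_0=(\pi q_0)s_1$ and $s_1$ is reduced. By left-weightedness, a first letter of $s_2$ crosses two adjacent strands $v,v'$ (in this order) which have already crossed in $s_1$. With respect to the groups at $\pi q_0$, the strand $v$ is inner or right, the strand $v'$ is inner or left, and they are not both inner. Neither has crossed all the inner strands. So they lie in the closed interval between two consecutive inner strands, which we take as $a,b$. Left strands enter this interval above $\alpha$, and right strands below. Hence $(v,v')$ is locked.

\emph{Step 4: $a$ is lower than $b$.} For a configuration with a locked pair, define a non-empty set $M$, a strand $e$ and a number $\nu$ as follows.
\begin{enumerate}
\item[(i)] If some strands of $\sA$ are lower than $a$, let $M$ be the set of these, $e=a$ and $\nu=2n+|M|$.
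\item[(ii)] Otherwise, if some strands of $\sB$ are higher than $b$, let $M$ be the set of these, $e=b$ and $\nu=n+|M|$.
\item[(iii)] Otherwise, let $M$ be the set of strands in locked pairs, $e=a$ and $\nu=|M|$.
\end{enumerate}
By \eqref{E:rule}, a strand of $\sA$ can leave the interval only by passing over $b$. It cannot do so if it is lower than $a$. So the set in (i) only grows, and symmetrically so does the set in (ii). In case (iii) no strand of a locked pair $(v,v')$ can leave. For if $v$ passed under $a$, then $v'$ would be lower than $a$, and the other exit is symmetric. Thus locked pairs continue to exist, $\nu$ never decreases, and while $\nu$ is constant so are $M$ and $e$.

In the frame $p$, arrange $\sA\setminus M$, $M\cup\{e\}$ and $\sB\setminus M$ in a top, a middle and a bottom layer. Let $\gamma$ surround the horizontal segment spanned by the middle layer. It has complexity at most $1$ in $p$, and so at most $2$ in $q$.

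We claim that $\gamma$ does not change while $\nu$ is constant. By symmetry let $e=a$. Strands entering over $a$ do so in the top layer, and strands leaving under $a$ do so in the bottom layer. So it is enough that no strand passes over a strand of a layer above its own. In view of \eqref{E:rule}, two possibilities remain. The first is that $v\in M\cap\sA$ passes over $v'\in\sA\setminus M$. Then $v'$ is lower than $v$ and to its right, so it is locked with every partner of $v$, and $v'\in M$, a contradiction. The second is that a strand of $\sB\setminus M$ passes over one of $M\cap\sB$, and it is excluded symmetrically. This proves the claim.

Finally, while $\nu$ is constant, $e$ crosses no strand of $M$ in a move (H). So it crosses each of them at most once between the corresponding frames $q$.

\emph{Step 5: $a$ is higher than $b$.} Reverse time, reverse all heights, and exchange $\sA$ with $\sB$ by a reflection. This preserves the description of the moves, including \eqref{E:rule}, and makes $a$ lower than $b$. We show that the mirror configuration has a locked pair.

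If it has none, then each strand of $\sA\cup\{a\}$ is higher than each strand of $\sB\cup\{b\}$ to its right. Let $\rho$ be the simple braid sorting the interval into the order $\sB,a,b,\sA$, without crossings inside $\sA$ or $\sB$. Let $\sigma$ be the generator which then crosses $a$ and $b$. All the pairs crossing in $\rho\sigma$ cross in $p^{-1}q$, so $p\rho\sigma\pre q$. The arc $\alpha$ is straight in the frame $p\rho$. Hence $p\rho\sigma=\eta p\rho$, where $\eta$ is the positive half twist along $\alpha$. Since $\eta$ preserves $\cC$, we get $\eta\,\pi p\pre\pi q$. But the interior of $\eta\,\pi p$ is strictly greater than $\zeta$, a contradiction.

So Step~4 applies to the mirror configuration, and gives a number $\nu'\leqslant3n$ and a curve. Put $\nu=7n-\nu'$, and let $\gamma$ be the reflection of that curve.

Properties (a) and (b) are now proved. Property (c) holds because $w$ fixes $\alpha$ and carries the configuration of $q$ to that of $wq$.
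\end{proof}

\section{Cyclic sliding and reduction curves}\label{S:main}

In the next three propositions, $\cF$ is complete for $x$ and $g$ has displacement at most $\lambda$. We say that a curve of $\cF$ \emph{sinks} if the region just inside it does.

\begin{proposition}\label{P:round}
Let $\cG\subset\cF$ be an $x$-invariant family of sinking curves, with $\kappa_\cG(g)\leqslant2$. Then $\Psi^tg\pre\pi_\cG g$ for large $t$.
\end{proposition}

\begin{proof}
Suppose first that $\cG$ is a single curve, and write $g_t=\Psi^tg$. We claim that for large $L$,
\begin{equation}\label{E:absorb}
g_L\wedge T\pi g_L\pre\pi g .
\end{equation}
If not, apply Lemma~\ref{L:split} with $z_t=\pi g_{L-t}$ and $h=g_L\wedge T\pi g_L$. The hypothesis $\pi(h\vee z_L)=z_L$ holds because $h\vee z_L\pre g$. The omitted generator divides the inner strands into two sides, which do not cross between $y$ and $y'$.

The region inside the curve has at least two blocks, so we can choose two strands on opposite sides and in different blocks. They cross at most once between $z_t$ and $z_{t'}$. If there are three or more blocks, then one side meets two of them. The curve around that side is round in $y$ and $y'$, so it has complexity at most $1$ in $z_t$ and $z_{t'}$. Since $z_t=\Psi^{t'-t}z_{t'}$, this contradicts Proposition~\ref{P:short} for the interior braid of $x$. So \eqref{E:absorb} holds.

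We have $g_{2L}\pre T^2\pi g_{2L}$, so \eqref{E:absorb} applied to $g_L$ gives
\[
g_{2L}\pre T(g_{2L}\wedge T\pi g_{2L})\pre T\pi g_L .
\]
Hence $g_{2L}\pre g_L\wedge T\pi g_L\pre\pi g$.

In general, a curve $\cC\in\cG$ has some period $r\leqslant n$, and $\Psi_u^{rt}g\pre\Psi_{u^r}^tg$. So for large $L$ we have $g_{t+L}\pre\pi_\cC g_t$ for all $t$ and all $\cC\in\cG$. Put $f_0=g$. As long as some $\cC\in\cG$ is not round in $f_i$, put $f_{i+1}=\pi_\cC f_i$. By induction $g_{iL}\pre f_i$. The $f_i$ decrease strictly and stay above $\pi_\cG g\succcurlyeq T^{-2}g$. So they reach $\pi_\cG g$ within $2\|\Delta\|$ steps.
\end{proof}

The next statement is a quantitative form of the main theorem of~\cite{LL}.

\begin{proposition}\label{P:static}
Suppose that the exterior does not sink. Let $\cG$ consist of the outermost among the sinking curves of $\cF$. Then $\cG$ is round in $\Psi^tg$ for large $t$.
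\end{proposition}

\begin{proof}
Write $\pi=\pi_\cG$. By \eqref{E:trunc} we may assume $\kappa_\cG(g)\leqslant1$. With $L$ given by Proposition~\ref{P:round},
\[
\Psi^t\pi g\pre\Psi^tg\pre\Psi^{t-L}\pi g .
\]
No region outside $\cG$ sinks. By \eqref{E:regions} and Lemma~\ref{L:sink}(b), the first and last of these frames have the same exterior with respect to $\cG$ once $t\geqslant L+\|\Delta\|$. They then differ by a positive braid whose crossings all lie inside the curves of $\cG$. Every prefix of that braid keeps $\cG$ round.
\end{proof}

\begin{proposition}\label{P:almost}
Suppose that the exterior sinks. Let $\cC$ be an outermost curve of $\cF$ preserved by $x$, with $\kappa_\cC(g)\leqslant2$. For large $t$ there is a frame $f$ with $\Psi^tg\pre f\pre g$ and $\kappa_\cC(f)\leqslant1$.
\end{proposition}

\begin{proof}
If $\cC$ sinks, take $f=\pi_\cC g$, by Proposition~\ref{P:round}. Otherwise, let $\cG$ consist of the outermost sinking curves inside $\cC$. We first make these round and collapse them.

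Apply Proposition~\ref{P:static} to the interior braid of $\cC$. For large $L$, both $\cC$ and $\cG$ are round in $z=\Psi^L\pi_\cC g$. As $z\pre\Psi^Lg\pre T^2z$, Proposition~\ref{P:round} applies to $\Psi^Lg$. The frame $g'=\pi_\cG\Psi^Lg$ thus satisfies
\[
\Psi^{2L}g\pre g'\pre g,\qquad z\pre g'\pre T^2z .
\]
It suffices to show that $\kappa_\cC(\Psi^{L'}g')\leqslant1$ for large $L'$.

All the frames $\Psi^tg'$ lie in $S(\cG)$. Collapse each disc bounded by a curve of $\cG$ to a puncture. This does not change the exterior region, and $\cC$ still has complexity at most $2$ in these frames. If a simple braid makes the collapsed curve round, then its cable, which is simple, makes $\cC$ round. So we may work with the collapsed braid, in which no region inside $\cC$ sinks. By \eqref{E:regions} and Lemma~\ref{L:sink}(b), the interior of $\pi_\cC\Psi^tg'$ is then constant for $t\geqslant\|\Delta\|$.

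Suppose that $q_0=\Psi^{L'}g'$ has complexity $2$. Lemma~\ref{L:pocket} applies to the frames $\Psi^tg'$ with $\|\Delta\|\leqslant t\leqslant L'$. The function $\nu$ is constant on a range of at least $(L'-\|\Delta\|)/7n-1$ steps. At the two ends of this range, parts (a) and (b) of that lemma give a pair of strands and a curve forbidden by Proposition~\ref{P:short}.
\end{proof}

\begin{theorem}\label{T:level}
Let $x$ be reducible and non-periodic, let $\infs(x)<c<\sups(x)$, and let $g$ have displacement at most $\lambda$. For large $k$, in the frame $\Psi^kg$, either some essential reduction curve of $x$ is round, or all the outermost ones are round or almost round.
\end{theorem}

\begin{proof}
Take $\cF=CRS(x)$. Both $u$ and $u^{-1}$ sink. If the exterior does not sink for $u$, then some curve sinks by \eqref{E:regions}, and Proposition~\ref{P:static} gives a round curve. The same applies to $u^{-1}$, because $\Psi_u^kg=\Psi_{u^{-1}}^ku^kg$.

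Suppose that the exterior sinks for both. Let $\cC$ be an outermost curve, of period $r\leqslant n$. We have $\Psi_u^{rk'+i}=\Psi_{u^r}^{k'}\Psi_u^{i}$ for $i\geqslant r-1$. So we may replace $u$ by $u^r$ and $\lambda$ by $r\lambda$, and assume that $x$ preserves $\cC$. By \eqref{E:trunc} we may assume $\kappa_\cC(g)\leqslant2$. Proposition~\ref{P:almost} now applies to both $u$ and $u^{-1}$ at every frame $u^jg$. Lemma~\ref{L:two} gives $\kappa_\cC(\Psi^kg)\leqslant1$.
\end{proof}

\begin{theorem}\label{T:main}
There is a polynomial $P$ with the following property. Let $x\in B_n$ be reducible and non-periodic, with $\ell_s(x^2)\geqslant2$. Then $\mathfrak s^k(x)$ has a round or almost round essential reduction curve for all $k\geqslant P(n)\,\ell(x)$. In particular, every element of $SC(x)$ has one. If $\ell_s(x)\geqslant 2$, then the hypothesis on $x^2$ holds, and every element of $USS(x)$ has such a curve too.
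\end{theorem}

\begin{proof}
At most $\|\Delta\|\,\ell(x)$ slidings take $x$ into its super summit set, which is preserved by sliding~\cite{GG}. So let $x$ be a super summit element, with infimum $p$ and canonical length $r\geqslant1$. If $x^g$ is also a super summit element, the definition of the preferred prefix gives $\mathfrak s(x^g)=x^{g'}$, where
\[
g'=g\Delta\;\wedge\;xg\Delta^{-p}\;\wedge\;x^{-1}g\Delta^{p+r}.
\]

Suppose $r\geqslant2$. Put $u=u_{x,p+1}$ and $v=u_{x^{-1},1-p-r}$. These maps commute and $uv=T^{r-2}$, so $g'=T\Psi_u\Psi_vg$. Hence $\mathfrak s^k(x)$ is $x$ seen in the frame $T^k\Psi_u^k(\Psi_v^k1)$. The frame $\Psi_v^k1$ has displacement at most $r$ for $u$, and $p<p+1<p+r$. So Theorem~\ref{T:level} applies. Cycling is given by $g\mapsto T\Psi_ug$, so the same conclusion holds for iterated cycling. Also $\infs(x^2)<2p+2<\sups(x^2)$ by Lemma~\ref{L:sink}(c), whence $\ell_s(x^2)\geqslant2$.

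Suppose $r=1$. The term $g\Delta$ is then redundant, and $g'=v\Psi_ug$ with $u=u_{x^2,2p+1}$ and $v=u_{x^{-1},-p-1}$. The hypothesis $\ell_s(x^2)\geqslant2$ forces $\infs(x^2)=2p$ and $\sups(x^2)=2p+2$. So Theorem~\ref{T:level} applies to $x^2$ and the frame $\Psi_u^k1$. The map $v$ commutes with $\Psi_u$ and only permutes the complexities of the essential curves.

Finally, elements of $SC(x)$ and $USS(x)$ return to themselves after arbitrarily many slidings and cyclings, respectively.
\end{proof}

\section{Sliding circuits and powers}\label{S:powers}

\subsection{$n$ powers are enough}

\begin{lemma}\label{L:powers}
If $x\in B_n$ is non-periodic, then $\ell_s(x^j)\geqslant2$ for some $j\leqslant n$.
\end{lemma}

\begin{proof}
Suppose not. Then for $j\leqslant n$ and every $e$, the braid $x^j\Delta^{2e}$ or its inverse is conjugate to a positive braid. We construct braids $E=x^b\Delta^{2e}$ and $F=x^{-b'}\Delta^{2e'}$, each conjugate to a positive braid, with
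\[
E^{b'}F^b=\Delta^2,\qquad b+b'>n .
\]
The first equation can be satisfied with $b=b'=1$. While $b+b'\leqslant n$, one of $EF^{-1}$ and $FE^{-1}$ is conjugate to a positive braid. Accordingly replace $(E,b)$ by $(EF^{-1},b+b')$, or $(F,b')$ by $(FE^{-1},b+b')$. The equation is preserved.

Choose $g\pre Eg$ and iterate $g\mapsto g\wedge Fg$. By Lemma~\ref{L:sink}(b) we reach a frame in which $E$ and $F$ are both positive, so assume that they are. They are non-trivial because $x$ is non-periodic. If both use all the generators, counting letters gives $(b+b')(n-1)\leqslant n(n-1)$, a contradiction.

So suppose that $E$, say, omits a generator. Its outermost essential curves are round and its exterior braid is trivial~\cite[Section~6]{LL}. Let the exterior have $d\geqslant2$ blocks, the largest with $k\geqslant2$ punctures; then $d+k\leqslant n+1$. Consider a maximal run of consecutive generators occurring in $E$. It involves $k'\leqslant k$ strands, and any two of them cross at most twice in $E^{b'}$. So $b'(k'-1)\leqslant k'(k'-1)$, and $b'\leqslant k$.

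The braid $F$ commutes with $E$, so it preserves these curves. Its exterior braid $\bar F$ is positive, and $\bar F^b=\Delta^2$ in $B_d$. Thus $\bar F$ uses all the generators, and $b\leqslant d$. As $b+b'>n$, we must have $b=d$ and $d+k=n+1$. Then $\bar F$ uses each generator exactly once, and permutes the blocks cyclically. Hence $n=dk\geqslant d+k$, a contradiction.
\end{proof}

\begin{corollary}\label{C:powers}
If $x\in B_n$ is reducible and non-periodic, then Theorem~\ref{T:main} applies to $x^j$ for some $j\leqslant n$. Hence every element of $SC^{[n]}(x)$ has a round or almost round essential reduction curve.
\end{corollary}

\begin{proof}
Take $j$ from Lemma~\ref{L:powers}. If $y\in SC^{[n]}(x)$, then $y^j\in SC(x^j)$, and $CRS(y)=CRS(y^j)$.
\end{proof}

\subsection{Linearly many powers are necessary}

\begin{theorem}\label{T:sharp}
For every $r$ there is an $\epsilon>0$ such that, for infinitely many $n$, some reducible, non-periodic $y\in B_n$ lies in $SC^{[m]}(y)$ for all $m\leqslant\epsilon n$, although all its essential reduction curves have complexity greater than $r$.
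\end{theorem}

\begin{proof}
We first perform a Dehn twist along a curve which is tangled at every moment. Then we spread this motion over a slow rotation.

\emph{Step 1.} Put five punctures at $\pm1$ and at twice the cube roots of unity. Let $\cC$ be the circle of radius $3/2$. For $j=0,\dots,6$ consider the arc
\[
\beta_j(s)=(1+s)\,e^{i\pi j(1-s/3)},\qquad 0\leqslant s\leqslant1 .
\]
It joins a puncture inside $\cC$ to one outside. Consecutive arcs are disjoint, and $\beta_6=\beta_0^D$ for a Dehn twist $D$ (left or right) along $\cC$. Let $\tau_j\in B_5$ be the Dehn twist along the curve surrounding $\beta_j$. Then $\tau_j$ commutes with $\tau_{j+1}$, and $\tau_6=D^{-1}\tau_0D$. Consider the path of frames
\[
\tau_0^N\to\tau_0^N\tau_1^N\to\tau_1^N\to\tau_1^N\tau_2^N\to\dots\to\tau_6^N\to\tau_6^ND^{-1}=D^{-1}\tau_0^N,
\]
in which each step is a right multiplication by some $\tau_j^{\pm1}$ or by $D^{-1}$. The braid it traces is a Dehn twist along $\cC^{\tau_0^N}$.

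In each frame of the path, $\cC$ appears as its image under some $\tau_j^M\tau_{j+1}^{M'}$ with $\max(M,M')=N$. For fixed $j$, distinct pairs $(M,M')$ give distinct images, because a non-trivial multitwist along curves crossing $\cC$ moves $\cC$. Only finitely many curves have complexity below a given bound. So the least complexity of $\cC$ along the path tends to infinity with $N$.

Realise the steps by finitely many fixed motions. We obtain a piecewise smooth, $1$-periodic motion $c_1(\theta),\dots,c_5(\theta)$ of five points, which carries the curve along. Stopping within a step and rotating the plane changes the frame by a braid from a finite set, up to powers of $\Delta$. So for $N$ big enough, the curve has complexity greater than $r$ at every time and in every generic projection. Fix such an $N$. Fix an integer $a$ such that all the differences $c_\mu-c_{\mu'}$ have angular speed less than $2\pi a$.

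\emph{Step 2.} Let $k$ be prime to $a$, and $n=5k$. For small $\varepsilon>0$ consider the $n$ points
\[
z_{j,\mu}(t)=e^{-2\pi i a(t+j)/k}\,\Bigl(1+\varepsilon\,c_\mu\Bigl(\frac{t+j}{k}\Bigr)\Bigr),\qquad j\in\mathbb Z/k,\quad 1\leqslant\mu\leqslant5 .
\]
They form $k$ disjoint clusters. Since $z_{j,\mu}(t+1)=z_{j+1,\mu}(t)$, the motion for $0\leqslant t\leqslant1$ defines a braid $y\in B_n$, using a generic projection.

In time $k$ the plane makes $a$ clockwise turns, and each cluster runs once through the loop of Step~1. So $y^k$ is $\Delta^{2a}$ times a product of $k$ Dehn twists, one in each cluster. Their curves form $CRS(y)$. Each has complexity greater than $r$, because forgetting the other clusters cannot increase complexity.

For $\varepsilon$ small, the difference of any two points turns clockwise with angular speed strictly between $0$ and $4\pi a/k$. Hence $y$ is positive, and $y^{2j}$ is simple for $j\leqslant k/8a$. For these $j$ the preferred prefix of $y^j$ is $y^j\wedge y^{-j}\Delta=y^j$, so $\mathfrak s(y^j)=y^j$. Take $\epsilon=1/40a$.
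\end{proof}

\subsection{Long sliding circuits}

The following example disproves Conjecture~3.5 of~\cite{GW} as it is stated there. It uses the fact that sliding can act as cycling on short components, as described in~\cite{GM}.

\begin{proposition}\label{P:period}
For each $L\geqslant3$, some braid of canonical length $L$ in $B_{3L-4}$ lies in a sliding circuit of length $\operatorname{lcm}(2,\dots,L-1)\geqslant2^{L-2}$.
\end{proposition}

\begin{proof}
The $3$-braid $w_p=\sigma_1^{p-2}(\sigma_1\sigma_2)(\sigma_2\sigma_1)$ has $p$ normal form factors. The $p$ cyclic permutations of these factors are distinct left normal forms. Let $y$ consist of $\sigma_1^L$ on the first two strands, placed side by side with $w_2,\dots,w_{L-1}$. The initial factor of $y$ is the product of the initial factors of these pieces, and its final factor is $\sigma_1$. So its preferred prefix is the product of the initial factors of the $w_p$. Each sliding therefore cycles every $w_p$ once.
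\end{proof}

\section{Detecting reducible braids}\label{S:algorithm}

For positive $w$, the following lemma is \cite[Proposition~2.3]{GW}.

\begin{lemma}\label{L:trivial}
Let $w$ preserve an essential reduction curve $\cC$, with trivial interior braid. Then $\cC$ has complexity at most $1$ in the frame $1\wedge w\wedge\dots\wedge w^k$ for all $k\geqslant7n$.
\end{lemma}

\begin{proof}
Put $\Psi g=g\wedge wg$, and let $g$ be the truncation of $1$ at $2$. Suppose that $q_0=\Psi^kg$ has complexity $2$. Lemma~\ref{L:pocket} applies to the frames $\Psi^tg$ with $t\leqslant k$, and $\nu(\Psi q)=\nu(q)$ for some $q=\Psi^tg$ with $t<k$. We have $\Psi q\pre q$, $\Psi q\pre wq$ and $\nu(wq)=\nu(q)$. Hence $\gamma(q)=\gamma(\Psi q)=\gamma(wq)$, and by part (c) this curve is preserved by $w$. By part (a) it crosses $\cC$, which is impossible as $\cC$ is essential.
\end{proof}

We now describe the \emph{arc test} in Algorithm~1, a variant of the test in \cite[Theorem~2.9]{GW}. Put $w=x^j\Delta^{-c}$ and $h'=h\wedge wh$. Choose positive words for $h'^{-1}h$ and $h'^{-1}wh$. The test asks whether some arc between two punctures stays almost horizontal along both words, and has the same image under both.

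For given endpoints, such an arc amounts to a labelling of the intervening punctures by `above' or `below' after each letter. The labels must obey the rules for moves (H) in Step~2 of Lemma~\ref{L:pocket}, and agree at the beginnings and at the ends of the two words. Each of these conditions involves at most two labels. So the test consists of $O(n^2)$ instances of 2-satisfiability, and takes polynomial time.

\begin{theorem}\label{T:algorithm}
For a suitable polynomial $P'$, Algorithm~1 is correct. It runs in time polynomial in $n$ and the length of the input.
\end{theorem}

\begin{proof}
The algorithm computes polynomially many meets of braids of polynomial length, and round invariant curves are detected in polynomial time~\cite{BGN}. If it returns `reducible', then $x^j$ preserves a curve or an arc, so the answer is right.

Conversely, let $x$ be reducible and non-periodic. Let $\cC$ be an innermost essential curve, with period $r$ and surrounding $d$ punctures, so that $rd\leqslant n$. Let $x'\in B_d$ be the interior braid of $x^r$. Below, $c$ lies between the summit infimum and supremum of the interior braid of $x^j$, hence between $\inf(x^j)$ and $\sup(x^j)$. The frame $1$ has displacement at most $n\,\ell(x)$ for $u=u_{x^j,c}$.

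If $x'$ is pseudo-Anosov, Lemma~\ref{L:powers} gives $j'\leqslant d$ and $c$ with $\infs(x'^{j'})<c<\sups(x'^{j'})$. Take $j=rj'$. Then $\cC$ sinks for both $u$ and $u^{-1}$. By \eqref{E:trunc}, Proposition~\ref{P:round} and Lemma~\ref{L:two}, it is round in the frame $h=\Psi^k1$.

If $x'$ is periodic, then $x'^{j'}=\Delta^c$ for some $j'\leqslant d$ and some even $c$. Take $j=rj'$, so that $w$ has trivial interior braid. By Lemma~\ref{L:trivial}, $\cC$ has complexity at most $1$ in the frames $h$, $h'$ and $wh$. Their images under $\pi_\cC$ have the same interior. The arc $\alpha$ between two adjacent inner strands is fixed by $w$ and is almost horizontal in these three frames. By \cite[Lemma~2.5]{GW} it is almost horizontal along both words, so the arc test succeeds.
\end{proof}

\end{document}
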